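\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{On rational cycles of quadratic maps with a prescribed $2$-cycle multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PrePer}{\operatorname{PrePer}}

\begin{document}

\maketitle

\begin{abstract}
The uniform boundedness conjecture of Morton and Silverman is open already for rational maps of degree $2$ over $\Q$. For several one-parameter families of such maps, the possible graphs of rational preperiodic points have been classified assuming that long rational cycles do not exist. We remove this assumption for quadratic maps with a rational critical point of period $2$, by proving the conjecture of Canci and Vishkautsan that these maps have no rational cycle of length greater than $2$. As a consequence, they have at most $9$ rational preperiodic points, and exactly $13$ graphs occur. We also prove uniform boundedness over any number field $K$ for the quadratic maps whose $2$-cycle has a given multiplier $\lambda$, provided that $(\lambda-1)(\lambda+3)$ is not a square in $K$. These are precisely the multipliers for which the periods stay bounded over some non-archimedean completion of $K$.
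\end{abstract}

\section{Introduction}

Consider a rational map $f\in K(z)$ of degree $d\geq 2$ over a number field $K$, and write $f^n$ for its $n$-th iterate. A point $x\in\PP^1(K)$ has \textit{period} $n$ if $n$ is the least positive integer such that $f^n(x)=x$, and it is \textit{preperiodic} if its forward orbit is finite. Northcott \cite{Northcott} proved in 1950 that the set $\PrePer(f,K)$ of $K$-rational preperiodic points is finite. Drawing an arrow from each $x$ to $f(x)$ makes this set into a directed graph. In 1994, Morton and Silverman \cite{MS} proposed a uniform version of Northcott's theorem, which for the projective line reads as follows.

\begin{conjecture}[Uniform boundedness]\label{conj: MS}
The cardinality of $\PrePer(f,K)$ is bounded in terms of $d$ and $[K:\Q]$ only.
\end{conjecture}

This is not known even for the polynomials $z^2+c$ over $\Q$. They have no rational points of period $4$ or $5$ \cite{Morton,FPS}, nor of period $6$ if one assumes standard conjectures on the $L$-function of a certain Jacobian \cite{Stoll}. Poonen \cite{Poonen} determined their graphs under the hypothesis that no period greater than $3$ occurs, and Manes \cite{Manes} gave a similar conditional classification for quadratic maps with an automorphism of order $2$. Looper \cite{Looper} deduced uniform boundedness for $z^d+c$ from generalisations of the $abc$ conjecture.

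Unconditional results are available for the twists of a single map \cite{LMT,BS}, and for certain families of polynomials with local obstructions \cite{Sadek}. Recently, Zhang \cite{Zhang} proved uniform boundedness for $z^d+c$ over a fixed number field $K$ when $d\geq4$, and also when $d=3$ and $\sqrt{-3}\notin K$. His result for $d=2$ is conditional on a bound for the ranks of dynatomic Jacobians.

Up to conjugacy, quadratic polynomials are the maps of degree $2$ with a fixed critical point. The next case, that of a critical point of period $2$, was studied by Canci and Vishkautsan \cite{CV}.

\begin{conjecture}[Canci--Vishkautsan]\label{conj: CV}
A quadratic map over $\Q$ with a rational critical point of period $2$ has no rational point of period $n\geq3$.
\end{conjecture}

Their results are \cite[Theorems 1 and 2]{CV}, which we combine in one statement.

\begin{theorem}[Canci--Vishkautsan]\label{thm: CV}
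Let $f$ range over the quadratic maps over $\Q$ with a rational critical point of period $2$.
\begin{enumerate}[(i)]
\item No such $f$ has a rational point of period $3$, $4$, $5$ or $6$.
\item If Conjecture \ref{conj: CV} holds, then exactly $13$ graphs occur as $\PrePer(f,\Q)$, and each of them has at most $9$ vertices.
\end{enumerate}
\end{theorem}

Conditional classifications for critical points of period $3$ and $4$ were later obtained by Vishkautsan \cite{Vishkautsan} and Dunaisky--Krumm \cite{DK}. In both papers Conjecture \ref{conj: CV} still appears as an unproved hypothesis.

Our first result settles the conjecture, and applies in every degree. Recall that a rational map is \textit{bicritical} if it has exactly two critical points. Every quadratic map is bicritical.

\begin{theorem}\label{thm: real}
Let $K$ be a subfield of $\R$, and let $f\in K(z)$ be a bicritical map of degree $d\geq2$ with a $K$-rational critical point of period $2$. Every $K$-rational periodic point of $f$ has period $1$ or $2$. In particular, Conjecture \ref{conj: CV} is true.
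\end{theorem}

\begin{corollary}\label{cor: graphs}
A quadratic map over $\Q$ with a rational critical point of period $2$ has at most $9$ rational preperiodic points. The graphs that occur are exactly the $13$ listed in \cite{CV}.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm: real} with Theorem \ref{thm: CV}(ii).
\end{proof}

Thus the analogue of Poonen's conjectural classification holds unconditionally when the period of the critical point is $2$ instead of $1$.

We then move to arbitrary number fields, and to $2$-cycles that need not be critical. For a quadratic map $f$, let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the multipliers of its three fixed points, counted with multiplicity. Milnor \cite[\S3]{Milnor} showed that $(\sigma_1,\sigma_2)$ identifies the moduli space of quadratic maps with the affine plane, and that
\[
\lambda(f):=2\sigma_1+\sigma_2
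\]
is the multiplier of the unique $2$-cycle of $f$ (which can collapse to a fixed point when $\lambda(f)=1$). The moduli space is therefore the disjoint union of the parallel lines $\Per_2(\lambda)=\{2\sigma_1+\sigma_2=\lambda\}$. The maps of Conjecture \ref{conj: CV} lie on $\Per_2(0)$, and the study of the other lines is suggested at the end of the introduction of \cite{CV}. Set
\[
\Delta(\lambda):=(\lambda-1)(\lambda+3)=(\lambda+1)^2-4.
\]
If $\lambda\in K$ and $\Delta(\lambda)$ is not a square in $K$, Chebotarev's theorem gives infinitely many primes of $K$ at which $\Delta(\lambda)$ is a unit with non-square reduction.

\begin{theorem}\label{thm: lines}
Let $K$ be a number field, and let $\lambda\in K$ be such that $\Delta(\lambda)$ is not a square in $K$. Choose a prime $\mathfrak p$ of $K$, of odd residue characteristic $p$, at which $\Delta(\lambda)$ is a unit with non-square reduction. Let $L/K$ be an extension of odd degree, for instance $L=K$. If $f\in L(z)$ is a quadratic map with $\lambda(f)=\lambda$, then every $L$-rational periodic point of $f$ has period at most $p^{12[L:\Q]+2}$.
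\end{theorem}

The excluded multipliers form the thin set $\{t+t^{-1}-1 : t\in K^\times\}$. Over $\Q$, for example, the theorem covers every integer $\lambda\neq1,-3$. For $\lambda=0$, it covers every number field that does not contain $\sqrt{-3}$. Nothing is assumed about the reduction of $f$: at every prime, each line $\Per_2(\lambda)$ contains maps that do not have potentially good reduction.

Theorems \ref{thm: real} and \ref{thm: lines} have elementary proofs. Together with a recent theorem of Ji and Xie \cite{JX} on the gonality of dynatomic curves, they give the following cases of Conjecture \ref{conj: MS}.

\begin{theorem}\label{thm: preperiodic}
Fix a positive integer $D$.
\begin{enumerate}[(i)]
\item For every $d\geq2$ there is a constant $C(d,D)$ with the following property. If $L$ is a number field of degree $D$ with a real embedding, and $f\in L(z)$ is a bicritical map of degree $d$ with an $L$-rational critical point of period $2$, then $\#\PrePer(f,L)\leq C(d,D)$.
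\item Let $K$ and $\lambda$ be as in Theorem \ref{thm: lines}, and suppose that $D$ is odd. There is a constant $C(K,\lambda,D)$ such that $\#\PrePer(f,L)\leq C(K,\lambda,D)$ for every extension $L/K$ of degree $D$ and every quadratic map $f\in L(z)$ with $\lambda(f)=\lambda$.
\end{enumerate}
\end{theorem}

\medskip

The proofs treat all periods at once, by working in a single completion of the ground field. Their main steps are the following.

\begin{enumerate}[(1)]
\item Apart from the twists of $z^{-d}$, a map as in Theorem \ref{thm: real} is conjugate to $a/((z+1)^d-1)$. A study of signs confines each real cycle either to a region where the map is monotone or to an interval where it is unimodal. In the latter case, convexity shows that the cycle is a fixed point.

\item Now let $f$ be a quadratic map over a $p$-adic field. If no fixed point is repelling, then $f$ has good reduction over an extension of degree at most $6$, and classical results bound the periods.

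\item Otherwise, under the hypothesis of Theorem \ref{thm: lines}, the repelling fixed point is rational and $f$ is conjugate to $\epsilon(z^2+z+u)/z$, where $|\epsilon|<1$ and $u$ is a unit. The discriminant $1-4u$ is congruent to $\Delta(\lambda)/(\lambda-1)^2$, so rational points cannot approach the zeros of $f$. This traps all the other rational cycles in an annulus, where the classical argument applies again, with a bound that does not depend on $\epsilon$.

\item Once the periods are bounded, a preperiodic point with a long tail gives a point of small degree on one of finitely many curves of large gonality. Such points are finite in number.
\end{enumerate}

Bounding periods at a place of good reduction is a method due to Morton--Silverman \cite{MS}, Pezda \cite{Pezda} and Zieve \cite{Zieve}. The closest arithmetic precedent for step (3) is Zhang's treatment of $z^3+c$ in \cite{Zhang}, which uses a place that does not split in $K(\sqrt{-3})$. For that family, a non-integral parameter allows at most one finite periodic point over the completion, whereas here an invariant annulus remains to be analysed. The degenerations that appear in step (3) have been studied geometrically by Milnor \cite{Milnor}, Epstein \cite{Epstein} and Kiwi \cite{Kiwi}.

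Section \ref{sect: preliminaries} contains the normal forms and the bound for periods in a $p$-adic disc. Step (1) occupies Section \ref{sect: real}, where Theorem \ref{thm: real} is proved. Section \ref{sect: local} covers steps (2) and (3) and proves Theorem \ref{thm: lines}. Step (4) and the proof of Theorem \ref{thm: preperiodic} are in Section \ref{sect: preperiodic}, which is the only place where \cite{JX} is used.

\subsection{Possible extensions}

Conjecture \ref{conj: MS} predicts that the periods are also bounded when $\Delta(\lambda)$ is a square. However, no argument at a single finite place can show this.

\begin{proposition}\label{prop: sharp}
Let $K$ be a number field, and let $\lambda\in K$ be such that $\Delta(\lambda)$ is a square in $K$, possibly zero. For every finite place $v$ of $K$, there is a quadratic map $f\in K(z)$ with $\lambda(f)=\lambda$ that has $K_v$-rational points of every sufficiently large period.
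\end{proposition}

The proof is in the appendix. The remaining lines thus resemble the family $z^2+c$, for which long cycles also exist over every completion. The simplest case left open is $\Per_2(0)$ over $\Q(\sqrt{-3})$.

Proposition \ref{prop: sharp} also explains why $[L:K]$ is taken to be odd in Theorem \ref{thm: lines}. If $L$ is any extension in which $\Delta(\lambda)$ is not a square, we may apply the theorem with $L$ in place of $K$, but the prime $\mathfrak p$, and hence the bound, then depends on $L$. Finally, we do not obtain analogous results for critical points of period $3$ or $4$.

\section{Preliminaries}\label{sect: preliminaries}

Two rational maps over a field $F$ are \textit{conjugate over $F$} if they are conjugate by an element of $\operatorname{PGL}_2(F)$. Conjugation preserves periods, multipliers, and the graph of $F$-rational preperiodic points.

\subsection{Normal forms}

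Throughout this subsection, $F$ is a field of characteristic $0$.

\begin{lemma}\label{lemma: bicritical form}
Let $f\in F(z)$ be a bicritical map of degree $d$ with an $F$-rational critical point of period $2$. There is $a\in F^\times$ such that $f$ is conjugate over $F$ to
\[
\frac{a}{z^d}\qquad\text{or}\qquad\frac{a}{P(z)},\quad\text{where } P(z)=(z+1)^d-1.
\]
\end{lemma}
\begin{proof}
By the Riemann--Hurwitz formula, both critical points are totally ramified. Move the given critical point to $\infty$ and its image to $0$. Then $\infty$ is the only zero of $f$, so $1/f$ is a polynomial of degree $d$, which vanishes at $0$ because $f(0)=\infty$. Its derivative has a single root $c$, necessarily in $F$. Hence $1/f=b\left((z-c)^d-(-c)^d\right)$ for some $b\in F^\times$. If $c=0$ we have the first form. If $c\neq0$, conjugating by $z\mapsto-cz$ gives the second.
\end{proof}

For every quadratic map we have the relation
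\begin{equation}\label{eq: index}
\sigma_3=\sigma_1-2,
\end{equation}
see \cite[Lemma 3.1]{Milnor}. In particular, some fixed point has non-zero multiplier. Every fixed point is defined over an extension of degree at most $3$.

\begin{lemma}\label{lemma: quadratic form}
Let $f\in F(z)$ be a quadratic map with an $F$-rational fixed point of multiplier $\mu\neq0$, and set $\epsilon=1/\mu$.
\begin{enumerate}[(i)]
\item Over an extension of $F$ of degree at most $2$, the map $f$ is conjugate to $\epsilon z+\beta+1/z$ for some $\beta$.
\item The multipliers of the other two fixed points are $\epsilon-y_1^2$ and $\epsilon-y_2^2$, where $y_1,y_2$ are the roots of $y^2+\beta y+\epsilon-1$.
\item We have
\begin{equation}\label{eq: lambda}
(1+\epsilon)^2\beta^2=\epsilon\left((1+2\epsilon)^2-\lambda(f)\right).
\end{equation}
\item If $\beta\neq0$, then $u=\epsilon/\beta^2$ lies in $F$, and $f$ is conjugate over $F$ to $\epsilon(z^2+z+u)/z$.
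\end{enumerate}
\end{lemma}
\begin{proof}
The fixed point is not critical, so it has a second preimage, which is also $F$-rational. Moving these two points to $\infty$ and $0$, we get $f=\epsilon z+b+c/z$ with $b\in F$ and $c\in F^\times$. Conjugating by $z\mapsto\sqrt c\,z$ gives (i), with $\beta=b/\sqrt c$. If $b\neq0$, conjugating instead by $z\mapsto(b/\epsilon)z$ gives (iv).

In the coordinate $y=1/z$, the map in (i) is $y/(y^2+\beta y+\epsilon)$. Its fixed points, with multiplicity, are $0,y_1,y_2$, and its derivative at $y_i$ is $\epsilon-y_i^2$. This proves (ii). Since $y_1+y_2=-\beta$ and $y_1y_2=\epsilon-1$, the sum and the product of these two multipliers are
\[
S=4\epsilon-2-\beta^2,\qquad \Pi=(2\epsilon-1)^2-\epsilon\beta^2.
\]
Therefore
\[
\lambda(f)=2\left(\frac1\epsilon+S\right)+\frac S\epsilon+\Pi=(1+2\epsilon)^2-\frac{(1+\epsilon)^2\beta^2}{\epsilon},
\]
which is (iii).
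\end{proof}

Suppose that $\beta\neq0$ and $\epsilon\neq-1$, and write $\lambda=\lambda(f)$. Then \eqref{eq: lambda} gives
\begin{equation}\label{eq: discriminant}
u=\frac{(1+\epsilon)^2}{(1+2\epsilon)^2-\lambda},\qquad 1-4u=\frac{\lambda+3+4\epsilon}{\lambda-(1+2\epsilon)^2}.
\end{equation}

\subsection{Periods in a $p$-adic disc}\label{subsect: disc}

Let $k$ be a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\mm$, and normalised valuation $v$. Write $q=\#(\OO/\mm)$ and $e=v(p)$. A power series $g\in\OO[[t]]$ with $g(0)\in\mm$ maps $\mm$ to itself, and such series are closed under composition.

The next lemma is a weak form of results in \cite{MS,Pezda,Zieve}; see also \cite[\S2.6]{Silverman}. We include the standard proof because we will apply the lemma to maps with bad reduction.

\begin{lemma}\label{lemma: disc}
Let $g\in\OO[[t]]$ satisfy $g(0)\in\mm$. If $0$ is periodic for $g$, then its period divides $(q-1)p^{e+1}$.
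\end{lemma}
\begin{proof}
For distinct $x,x'\in\mm$, the quotient $(g(x)-g(x'))/(x-x')$ is congruent to $g'(0)$ modulo $\mm$. If $g'(0)\in\mm$, then $g$ strictly decreases distances, so every periodic point is fixed. We may therefore assume that $g'(0)$ is a unit. The iterate $h=g^{q-1}$ then satisfies $h'(0)\equiv1\pmod\mm$.

Let $H$ be any iterate of $h$, and put $y=H(0)$ and $\nu=H'(0)$. Induction on $j$ gives
\begin{equation}\label{eq: congruences}
H^j(0)\equiv(1+\nu+\dots+\nu^{j-1})\,y\pmod{y^2},\qquad (H^j)'(0)\equiv\nu^j\pmod y.
\end{equation}
If $0$ has prime period $\ell$ under $H$, then $y\neq0$, and the first congruence with $j=\ell$ shows that
\begin{equation}\label{eq: prime period}
\ell\in y\OO+(\nu-1)\OO\subseteq\mm.
\end{equation}
Hence $\ell=p$. As this applies to every iterate of $h$, the period of $0$ under $h$ is $p^s$ for some $s\geq0$.

Let $y_i$ and $\nu_i$ be the values of $y$ and $\nu$ for $H=h^{p^i}$. Since $1+\nu_i+\dots+\nu_i^{p-1}\in\mm$, the congruences \eqref{eq: congruences} with $j=p$ give
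\[
v(y_{i+1})\geq v(y_i)+1,\qquad v(\nu_{i+1}-1)\geq\min\{v(y_i),\,v(\nu_i-1)+1\}.
\]
By induction, $v(y_i)\geq i+1$ and $v(\nu_i-1)\geq i$. If $s\geq1$, we apply \eqref{eq: prime period} to $H=h^{p^{s-1}}$ and obtain $e=v(p)\geq s-1$.
\end{proof}

\begin{corollary}\label{cor: good reduction}
If $f\in k(z)$ has good reduction, then every periodic point in $\PP^1(k)$ has period at most
\[
(q^2-1)p^{e+1}<p^{2[k:\Q_p]+2}.
\]
\end{corollary}
\begin{proof}
After conjugating by an element of $\operatorname{PGL}_2(\OO)$, we may assume that the periodic point is $0$. Its reduction has period $m\leq q+1$. The map $f^m$ has good reduction and its reduction fixes $0$, so on $\mm$ it is given by a series as in Lemma \ref{lemma: disc}. The period thus divides $m(q-1)p^{e+1}$. For the last inequality, write $q=p^r$ and note that $2r+e\leq2re+1=2[k:\Q_p]+1$.
\end{proof}

\section{From rational cycles to maps of an interval}\label{sect: real}

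We will repeatedly use the fact that an increasing permutation of a finite subset of $\R$ is the identity. In particular, a cycle contained in an interval on which $f$ is strictly monotone has length at most $2$.

\begin{proof}[Proof of Theorem \ref{thm: real}]
We may take $K=\R$ and assume that $f$ has one of the two forms in Lemma \ref{lemma: bicritical form}. Let $\CC$ be a real cycle other than $\{0,\infty\}$. Then $\CC\subset\R^\times$, and $\CC$ contains no pole of $f$.

If $f=a/z^d$, then $f$ acts on $s=\log|x|$ by $s\mapsto\log|a|-ds$. This affine map has only one periodic point, so all points of $\CC$ have the same absolute value and $\#\CC\leq2$. From now on $f=a/P$, so that $f'=-aP'/P^2$.

Suppose that $d$ is odd. Then $P$ is an increasing bijection of $\R$ fixing $0$. The map $f$ either preserves the two half-lines of $\R^\times$ and is decreasing on each, or swaps them and is increasing on each. In both cases $f^2$ is an increasing self-map of each half-line, so it is the identity on $\CC$.

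Suppose now that $d$ is even. Then $P$ is strictly convex, vanishes at $-2$ and $0$, and attains its minimum $-1$ at $z=-1$. The cycle $\CC$ is contained in the union of the intervals
\[
I_-=(-\infty,-2),\qquad I_0=(-2,0),\qquad I_+=(0,\infty).
\]
The polynomial $P$ is negative on $I_0$ and positive on $I_-$ and $I_+$, and $f$ is strictly monotone on each of $I_-$ and $I_+$. We distinguish two cases according to the sign of $a$.

\begin{itemize}
\item Let $a<0$, so that $f$ is negative on $I_-\cup I_+$. If $\CC$ does not meet $I_0$, then $\CC=f(\CC)\subset I_-$, and $\#\CC\leq2$ by monotonicity.

Assume that $\CC$ meets $I_0$. We have $f(I_0)=[|a|,\infty)$. For $x\geq|a|$ we have $P(x)>dx>|a|$, so $f(x)$ lies in $J=(-1,0)$. Thus $f^2(I_0)\subseteq J\subset I_0$, and $f^2$ permutes the non-empty finite set $\CC\cap J$. As $P'>0$ on $J$ and on $I_+$, the map $f$ is increasing on both of these intervals, and so $f^2$ is increasing on $J$. Hence $f^2$ fixes every point of $\CC\cap J$, and $\#\CC\leq2$.

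\item Let $a>0$, so that $f(I_-\cup I_+)\subseteq I_+$. Either $\CC\subset I_+$, in which case $\#\CC\leq2$ by monotonicity, or $\CC\subset I_0$. We claim that in the second case $\CC$ is a fixed point.

Assume that it is not. The map $f$ increases on $(-2,-1]$ and decreases on $[-1,0)$, so its least value on $\CC$ is attained at $\min\CC$ or at $\max\CC$. This least value is $\min\CC$, which is not a fixed point, and hence $f(\max\CC)=\min\CC$. Put $x_1=\max\CC$ and $x_2=\min\CC$, and let $x_0\in\CC$ be the point with $f(x_0)=x_1$. Then
\[
-2<x_2\leq x_0<x_1<0.
\]
The function $Q(z)=P(z)/z$ is positive on $I_0$, and it is strictly increasing because $P$ is strictly convex and $P(0)=0$. Dividing the equality $x_1P(x_0)=a=x_2P(x_1)$ by $x_1$, we find
\[
x_0\,Q(x_0)=x_2\,Q(x_1).
\]
This is impossible, since $0<|x_0|\leq|x_2|$ and $0<Q(x_0)<Q(x_1)$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
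The last case reflects a principle that goes back to Coppel \cite{Coppel}: a continuous self-map of a compact interval with no $2$-cycle has no longer cycles either.
\end{remark}

\begin{remark}
The rationality of the critical point cannot be dropped from Theorem \ref{thm: real}. Conjugating $z^{-2}$ by a M\"obius transformation that carries the unit circle to $\PP^1(\R)$, we obtain a real map with a non-real critical $2$-cycle and with real cycles of unbounded length. Theorem \ref{thm: lines} has no such hypothesis.
\end{remark}

\section{From multipliers to $p$-adic cycles}\label{sect: local}

We keep the notation of Section \ref{subsect: disc}, and extend the absolute value of $k$ to an algebraic closure. We first treat the maps with bad reduction that will arise. The essential feature of the next bound is that it does not involve $v(\epsilon)$.

\begin{proposition}\label{prop: annulus}
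Let $\epsilon\in\mm$ be non-zero, and let $N\in\OO[z]$ be a monic quadratic polynomial that is irreducible modulo $\mm$. Every periodic point of $f(z)=\epsilon N(z)/z$ in $\PP^1(k)$ has period at most $2(q-1)^2p^{e+1}$.
\end{proposition}
\begin{proof}
The point $\infty$ is fixed and $f(0)=\infty$, so it is enough to consider a cycle $\CC\subset k^\times$. Put $E=v(\epsilon)>0$. Since $N$ has no root modulo $\mm$, we have $v(N(x))=\min\{0,2v(x)\}$ for every $x\in k^\times$. Therefore
\begin{equation}\label{eq: valuations}
v(f(x))=\begin{cases}E+v(x)&\text{if }v(x)<0,\\ E-v(x)&\text{if }v(x)\geq0.\end{cases}
\end{equation}
In particular, all points of $\CC=f(\CC)$ have valuation at most $E$. By \eqref{eq: valuations}, a negative valuation increases by $E$ at each step until it enters the interval $[0,E]$, which it then never leaves. As $\CC$ is a cycle, all of its points have valuation in $[0,E]$, and these valuations alternate between two integers $s$ and $E-s$, possibly equal. It follows that $\CC$ meets at most $2(q-1)$ cosets of $1+\mm$ in $k^\times$.

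For $x\in\CC$ we have $x\in\OO$ and $N(x)\in\OO^\times$, and hence
\begin{equation}\label{eq: series}
\frac{f(x(1+t))}{f(x)}=\frac{N(x+xt)}{N(x)\,(1+t)}\in1+t\,\OO[[t]].
\end{equation}
Thus $f$ maps $x(1+\mm)$ into $f(x)(1+\mm)$, and it induces a cyclic permutation of the cosets that meet $\CC$. Let $m\leq2(q-1)$ be their number, and fix $x\in\CC$. Composing the series \eqref{eq: series} along the orbit of $x$, and using $f^m(x)/x\in1+\mm$, we see that
\[
g(t)=\frac{f^m(x(1+t))}{x}-1
\]
belongs to $\OO[[t]]$ and satisfies $g(0)\in\mm$. The point $0$ is periodic for $g$. By Lemma \ref{lemma: disc}, the period of $x$ under $f$ divides $m(q-1)p^{e+1}$.
\end{proof}

\begin{theorem}\label{thm: local}
Let $p$ be odd, and let $f\in k(z)$ be a quadratic map such that $\Delta(\lambda(f))$ is a unit with non-square reduction. Every periodic point of $f$ in $\PP^1(k)$ has period at most $p^{12[k:\Q_p]+2}$.
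\end{theorem}
\begin{proof}
Write $\lambda=\lambda(f)$. The hypothesis implies that $\lambda\in\OO$ and that $\lambda-1$ is a unit. Choose a fixed point $\xi$ of $f$ whose multiplier $\mu$ has the largest absolute value. If $|\mu|<1$, then \eqref{eq: index} gives $|2|<1$, contradicting the fact that $p$ is odd. So $|\mu|\geq1$. We apply Lemma \ref{lemma: quadratic form} over $k(\xi)$: over an extension $k'/k$ of degree at most $6$, the map $f$ is conjugate to
\[
\tilde f(z)=\frac{\epsilon z^2+\beta z+1}{z},\qquad\epsilon=\frac1\mu.
\]

\begin{itemize}
\item Suppose that $|\mu|=1$. Then $\epsilon$ is a unit, and the multipliers $\epsilon-y_1^2$ and $\epsilon-y_2^2$ are integral. Hence $y_1$, $y_2$ and $\beta=-y_1-y_2$ are integral, and $\tilde f$ has good reduction. Corollary \ref{cor: good reduction}, applied over $k'$, bounds the periods by $p^{2[k':\Q_p]+2}\leq p^{12[k:\Q_p]+2}$.

\item Suppose that $|\mu|>1$. Since $|\epsilon|<1$ and $1-\lambda$ is a unit, \eqref{eq: lambda} gives $0<|\beta|^2=|\epsilon|<1$. The roots $y_1,y_2$ are therefore integral, and so are the multipliers $\epsilon-y_i^2$. Thus $\xi$ is the only fixed point whose multiplier has absolute value greater than $1$. It is then invariant under the absolute Galois group of $k$, so $\xi\in\PP^1(k)$.

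By Lemma \ref{lemma: quadratic form}(iv), the map $f$ is conjugate over $k$ itself to $\epsilon(z^2+z+u)/z$. By \eqref{eq: discriminant}, the coefficient $u$ is a unit and
\[
1-4u\equiv\frac{\lambda+3}{\lambda-1}=\frac{\Delta(\lambda)}{(\lambda-1)^2}\pmod\mm.
\]
Hence $z^2+z+u$ is irreducible modulo $\mm$. Proposition \ref{prop: annulus} and the inequality in Corollary \ref{cor: good reduction} bound the periods by $2(q-1)^2p^{e+1}<p^{2[k:\Q_p]+3}$, which is smaller than the bound in the statement. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lines}]
The local degrees $[L_{\mathfrak P}:K_{\mathfrak p}]$, for $\mathfrak P\mid\mathfrak p$, add up to the odd number $[L:K]$. Choose $\mathfrak P$ with odd local degree. The corresponding extension of residue fields has odd degree, so $\Delta(\lambda)$ is still a unit with non-square reduction in $k=L_{\mathfrak P}$. We conclude by Theorem \ref{thm: local}, since $[k:\Q_p]\leq[L:\Q]$.
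\end{proof}

\begin{remark}
Only the residue class of $\lambda(f)$ enters Theorem \ref{thm: local}, so the multiplier may be allowed to vary. For example, every quadratic map over $\Q$ whose $2$-cycle multiplier is $3$-integral and congruent to $2$ modulo $3$ has all its rational periods bounded by $3^{14}$. We have not tried to optimise these constants.
\end{remark}

\section{From periodic points to preperiodic points}\label{sect: preperiodic}

The passage from a bound on periods to a bound on preperiodic points follows the argument that Doyle and Poonen \cite[Theorem 1.8]{DP} gave for $z^d+c$. It requires two results from the literature.

A \textit{family} $(f_t)$ over a curve $B$ is a morphism $B\times\PP^1\to B\times\PP^1$ of the form $(t,x)\mapsto(t,f_t(x))$, where all the $f_t$ have the same degree $d\geq2$. It is \textit{non-isotrivial} if the $f_t$ are not all conjugate over an algebraic closure. The gonality of an irreducible curve will mean that of its smooth projective model over $\mathbb C$. We use \cite[Theorem 1.14]{JX} in the following form.

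\begin{theorem}[Ji--Xie]\label{thm: JX}
Let $(f_t)$ be a non-isotrivial family over a smooth irreducible complex curve $B$. For every $\gamma$, only finitely many irreducible curves in $B\times\PP^1$ dominate $B$, are preperiodic under the family, and have gonality at most $\gamma$.
\end{theorem}

The second result was deduced by Frey \cite{Frey} from Faltings's theorem on subvarieties of abelian varieties.

\begin{theorem}[Frey]\label{thm: Frey}
A geometrically irreducible curve over a number field $K$ with gonality greater than $2D$ has finitely many points of degree at most $D$ over $K$.
\end{theorem}

\begin{proposition}\label{prop: tails}
Let $(f_t)$ be a non-isotrivial family over a geometrically irreducible curve $B$, all defined over a number field $K$. For all positive integers $n$ and $D$ there is a constant $C$ with the following property. For every $t\in B(\overline K)$, at most $C$ points $x\in\PP^1(\overline K)$ satisfy $[K(t,x):K]\leq D$ and are eventually mapped by $f_t$ into a cycle of length at most $n$.
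\end{proposition}
\begin{proof}
By Northcott's theorem, a single map $f_t$ has finitely many preperiodic points of bounded degree. We may therefore discard finitely many values of $t$, and in particular assume that $B$ is smooth. Let $d$ be the degree of the family, put $M=n!$, and for $j\geq0$ define
\[
Z_j=\{(t,x)\in B\times\PP^1 : f_t^{j+M}(x)=f_t^j(x)\}.
\]
These are curves with $Z_j\subseteq Z_{j+1}$. Each fibre of $Z_j\to B$ has at most $d^j(d^M+1)$ points, and every geometric component of $Z_j$ dominates $B$ and is preperiodic.

By Theorem \ref{thm: JX}, we can choose $\ell\geq1$ such that every geometric component of $Z_\ell$ not contained in $Z_{\ell-1}$ has gonality greater than $2D$. Applying Theorem \ref{thm: Frey} over a field of definition of these components, we see that $Z_\ell\setminus Z_{\ell-1}$ has finitely many points of degree at most $D$ over $K$. We discard the values of $t$ that lie below them.

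Now let $(t,x)$ be as in the statement, and let $j$ be minimal such that $(t,x)\in Z_j$. If $j\geq\ell$, then $(t,f_t^{j-\ell}(x))$ is a point of $Z_\ell\setminus Z_{\ell-1}$ of degree at most $D$, and $t$ has been discarded. Hence $(t,x)\in Z_{\ell-1}$, which leaves at most $d^{\ell-1}(d^M+1)$ possibilities for $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: preperiodic}]
For (i), we use Lemma \ref{lemma: bicritical form}. A map $a/z^d$ is conjugate to $z^{-d}$ over an extension of $L$ of degree at most $d+1$, so Northcott's theorem for the single map $z^{-d}$ gives the required bound. The maps $a/P(z)$ form a family over $\mathbb A^1\setminus\{0\}$, defined over $\Q$. It is non-isotrivial: any $x$ with $P(x)\neq0$ is a fixed point for $a=xP(x)$, and its multiplier $-xP'(x)/P(x)$ is a non-constant function of $x$. By Theorem \ref{thm: real}, all $L$-rational cycles have length at most $2$, and we apply Proposition \ref{prop: tails} with $n=2$.

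For (ii), consider the family $\epsilon z+\beta+1/z$ over the curve
\[
B:\quad(1+\epsilon)^2\beta^2=\epsilon\left((1+2\epsilon)^2-\lambda\right),\qquad\epsilon\neq0.
\]
We have $\lambda\neq1$, so $\epsilon\neq-1$ on $B$. Since the right-hand side has odd degree in $\epsilon$, the curve $B$ is geometrically irreducible. The family is non-isotrivial, because the fixed point $\infty$ has multiplier $1/\epsilon$.

By \eqref{eq: index} and Lemma \ref{lemma: quadratic form}, the map $f$ is conjugate to a member of this family over an extension $L'/L$ of degree at most $6$, with parameter in $B(L')$. The conjugation carries $\PrePer(f,L)$ injectively into $\PP^1(L')$. By Theorem \ref{thm: lines}, each point in the image is eventually mapped into a cycle of length at most $n=p^{12D[K:\Q]+2}$. Proposition \ref{prop: tails}, with $6D$ in place of $D$, completes the proof.
\end{proof}

\appendix\section*{Appendix}

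It remains to construct long local cycles when $\Delta(\lambda)$ is a square. We use the familiar fact that a homoclinic orbit of a repelling fixed point produces periodic points of all large periods, as in Marotto's theorem \cite{Marotto}, and we check that these points are defined over the given completion.

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
Let $k=K_v$, with maximal ideal $\mm$; the residue characteristic may be $2$. Take $s\in K^\times$ with $|s|$ small, put $\epsilon=-s^2$, and define $u\neq0$ by the first formula in \eqref{eq: discriminant}. The map $f(z)=\epsilon(z^2+z+u)/z$ has $\beta^2=\epsilon/u$, so $\lambda(f)=\lambda$ by \eqref{eq: lambda}.

We claim that $1-4u$ is a non-zero square in $k$ when $|s|$ is small enough. If $\lambda\neq1,-3$, then $1-4u$ tends to the non-zero square $\Delta(\lambda)/(\lambda-1)^2$ as $s\to0$. If $\lambda=-3$ it equals $s^2/(1+\epsilon+\epsilon^2)$, and if $\lambda=1$ it equals $s^{-2}$. The claim follows because the squares form an open subgroup of $k^\times$.

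Thus $f$ has two distinct zeros in $k^\times$. Rescaling by one of largest absolute value, we may assume that
\[
f(z)=\epsilon\,\frac{(z-1)(z-\alpha)}{z},\qquad\alpha\in k,\quad 0<|\alpha|\leq1,\quad\alpha\neq1.
\]
For $y\in k$ with $|y|\geq1$, the equation $f(z)=y$ can be written as
\[
z=\frac y\epsilon+1+\alpha-\frac\alpha z.
\]
The right-hand side is a contraction of the complete metric space $\{z\in k:|z|=|y/\epsilon|\}$, so the equation has a unique solution $g(y)$ there. For $|z|,|z'|>1$ we have $|f(z)-f(z')|=|\epsilon||z-z'|$, and hence $|g(y)-g(y')|=|y-y'|/|\epsilon|$. Setting $G_n(y)=1/g^n(y)$, we obtain for all $y,y'\in1+\mm$
\[
|G_n(y)|=|\epsilon|^n,\qquad|G_n(y)-G_n(y')|=|\epsilon|^n|y-y'|.
\]

The map $f$ has a simple zero at $1$ and a simple pole at $0$, so the rational function $1/f(f(z))$ has a simple zero at $1$. By the inverse function theorem, it has a Lipschitz local inverse $h$, defined on a neighbourhood of $0$ in $k$, with $h(0)=1$. For all large $n$, the composition $h\circ G_n$ is therefore a contraction of $1+\mm$. Its fixed point $x$ satisfies $f^2(x)=g^n(x)$, and so $f^{n+2}(x)=x$. The orbit of $x$ contains the points $x,g(x),\dots,g^n(x)$, which have distinct absolute values. The period of $x$ thus divides $n+2$ and is at least $n+1$, so it equals $n+2$.
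\end{proof}

\end{document}
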